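\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\e}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Optimal smoothing for all times for the periodic\\ focusing and defocusing NLS equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
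\maketitle

\begin{abstract}\noindent
We show that every solution of the focusing or defocusing cubic NLS equation on the circle with initial data in $H^s$, $s>0$, differs from a linear flow with suitable frequencies by a remainder that stays bounded in $H^{s+\min(2s,1)}$ for all times. No smallness is assumed, and the gain of regularity is optimal for every $s$. For data in $L^2$ the remainder stays bounded in the Wiener algebra.
\end{abstract}

\section{Introduction}
We study the Cauchy problem for the cubic non-linear Schr\"odinger (NLS) equation
\begin{equation}\label{nls}
i\partial_tu=-\partial_x^2u+2\kappa|u|^2u,\qquad u|_{t=0}=u_0,
\end{equation}
on $\mathbb T=\R/\Z$, both in the defocusing case $\kappa=1$ and in the focusing case $\kappa=-1$. With $\hat u(n)=\int_0^1ue^{-2\pi inx}dx$ and $\jb n=\max(1,|n|)$, the norms of the Sobolev space $H^s$ and of the Wiener algebra $\cA$ are
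\[
\|u\|_{H^s}=\Big(\sum_{n\in\Z}\jb n^{2s}|\hat u(n)|^2\Big)^{1/2},\qquad \|u\|_{\cA}=\sum_{n\in\Z}|\hat u(n)|.
\]
Problem \eqref{nls} is globally well-posed in $H^s$ for $s\ge0$ \cite{Bo} and ill-posed for $s<0$ \cite{GO}. The norm $\|u\|:=\|u\|_{L^2}$ is conserved.

Although periodic solutions do not scatter, their roughest part may follow a nearly linear flow
\begin{equation}\label{v}
v(x,t)=\sum_{n\in\Z}\hat u_0(n)e^{-i\omega_nt}e^{2\pi inx},
\end{equation}
whose real frequencies $\omega_n$ depend on $u_0$. Kappeler, Schaad and Topalov \cite{KST1} proved that $u(t)-v(t)$ is bounded in $H^{N+1}$, uniformly in $t\in\R$, if $\kappa=1$, $u_0\in H^N$ with $N\ge1$ an integer, and the $\omega_n$ are the frequencies $\omega_n^{\rm NLS}$ of the Birkhoff normal form. Their proof relies on global Birkhoff coordinates. This tool is not available for the focusing equation, where gauge invariant Birkhoff coordinates can fail to exist even locally \cite{KT1}. Our main result covers both signs, data of any size, and the whole range of well-posedness. Set
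\[
\sigma(s):=\min(2s,1).
\]

\begin{thm}\label{T1}
Let $\kappa=\pm1$. To every $u_0\in L^2$ one can assign real frequencies $\omega_n=\omega_n(u_0)$, $n\in\Z$, so that the solution $u$ of \eqref{nls} and the flow \eqref{v} have the following properties.
\begin{itemize}
\item[(i)] If $u_0\in H^s$ with $s>0$, then $u-v$ is a continuous curve in $H^{s+\sigma(s)}$ with relatively compact range, and
\[
\sup_{t\in\R}\|u(t)-v(t)\|_{H^{s+\sigma(s)}}\le C,
\]
with $C$ uniform on bounded subsets of $H^s$.
\item[(ii)] One has $\sup_{t\in\R}\|u(t)-v(t)\|_{\cA}\le C$, with $C$ uniform on bounded subsets of $L^2$.
\end{itemize}
\end{thm}

\begin{rem}
For $\kappa=1$ and $u_0\in H^1$ one may take $\omega_n=\omega_n^{\rm NLS}$, by Proposition \ref{Pid}. So Theorem \ref{T1} contains \cite[Theorem 1.1]{KST1}.
\end{rem}

\begin{rem}
Let $u_0$ vary in a bounded subset of $H^s$, $s>0$, and suppose that $\hat u_0(n)=0$ for $|n|\le L$. Then $\|u(t)-v(t)\|\le CL^{-s}$, and interpolation with (i) gives $\sup_t\|u(t)-v(t)\|_{H^s}\to0$ as $L\to\infty$. The nearly linear behavior of rapidly oscillating data, studied in \cite{EZ}, thus persists for all times in the focusing case as well.
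\end{rem}

The gain $\sigma(s)$ cannot be improved by any choice of frequencies, or even of arbitrary time dependent phases. In particular, no Sobolev regularity is gained at $s=0$.

\begin{thm}\label{T2}
Let $\kappa=\pm1$ and $s\ge0$. For all $u_0$ in a dense $G_\delta$ subset of $H^s$, all $\sigma'>\sigma(s)$ and all $T>0$,
\[
\sup_{0\le t\le T}\sum_{n\in\Z}\jb n^{2(s+\sigma')}\big(|\hat u(n,t)|-|\hat u_0(n)|\big)^2=\infty .
\]
\end{thm}

A second approximation, which is fully explicit, is
\[
w(x,t):=\sum_{n\in\Z}\hat u_0(n)e^{-i\tilde\omega_nt}e^{2\pi inx},\qquad \tilde\omega_n:=4\pi^2n^2+4\kappa\|u_0\|^2 .
\]
For $\kappa=1$ and integers $N\ge2$, it is shown in \cite{KST1} that $\|u(t)-w(t)\|_{H^{N+1}}$ grows at most linearly. We extend the range and lower the rate.

\begin{thm}\label{T3}
Let $\kappa=\pm1$ and $s>0$. Uniformly on bounded subsets of $H^s$,
\[
\|u(t)-w(t)\|_{H^{s+\sigma(s)}}\le C(1+|t|)^{\gamma(s)}\quad\forall t\in\R,\qquad \gamma(s):=\frac{\sigma(s)}{2\min(s,1)} .
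\]
In particular $\gamma(s)\le1$ for all $s>0$, and $\gamma(s)=1/2$ for $s\ge1$.
\end{thm}

\medskip
\noindent{\em Outline of proofs:} In Section 2 we extract from the monodromy matrix of the Zakharov--Shabat system quantities $z_n$ which agree with $\hat u(n)$ up to a smoother error and whose moduli are almost conserved. They are defined outside a time independent set of indices whose cardinality is controlled by $\|u_0\|$. The main difficulty is to show that the argument $\theta_n(t)$ of $z_n$ stays close to a linear function of $t$ forever, without any information on the motion of the excluded modes, which may be unstable. In Section 3 we do so by estimating the defect of additivity $\theta_n(t+\tau)-\theta_n(t)-\theta_n(\tau)$. It is encoded in an analytic function $h$ of the spectral parameter. Up to small corrections, $|\re h|$ extends to a function on $\C$ whose Laplacian has bounded mass, and this gives a bound on $h'$ that does not depend on $t$ and $\tau$. The theorems are proved in Section 4. Theorem \ref{T3} rests on the following asymptotics.

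\begin{thm}\label{T4}
For $s>0$, the frequencies of Theorem \ref{T1} satisfy $|\omega_n-\tilde\omega_n|\le C\jb n^{-2\min(s,1)}$, uniformly on bounded subsets of $H^s$.
\end{thm}

\medskip
\noindent{\em Related work:} The closest result is the one of \cite{KST1} quoted above, which is based on the one-smoothing property of the Birkhoff map \cite{KST2}. For the focusing equation, Birkhoff coordinates have been constructed near zero \cite{KLTZ} and near certain invariant tori \cite{KT2}. Near zero the one-smoothing property carries over; see \cite[Section 4]{Ch}. Without using integrability, Erdo\u gan and Tzirakis \cite{ET} showed that $u-w$ gains any number of derivatives less than $\min(2s,1/2)$. Erdo\u gan, G\"urel and Tzirakis \cite{EGT} raised the gain, for both signs, to any number less than $2s$ if $1/4<s\le1/2$ and to $1$ if $s>1/2$. Their bounds are local in time or grow with $t$. We are not aware of an earlier time uniform smoothing estimate for arbitrary large focusing data, or in the range $s<1$. Time uniform smoothing for the Benjamin--Ono equation is proved in \cite{GKT}.

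Several of our tools are borrowed. Lemma \ref{Lcons} is a version of the conservation laws of Killip, Vi\c san and Zhang \cite{KVZ}, centered at an arbitrary frequency as in Oh and Wang \cite{OW}. The series in Proposition \ref{Pz} comes from the Lyapunov--Schmidt method of \cite{KM}, \cite{DM}. Section 3 adapts two classical ideas of finite gap theory (see e.g.\ \cite{Kr}): Bloch functions can be computed by quadrature, and the quotient of two Baker--Akhiezer functions with the same exponential behavior is meromorphic on the spectral curve. The passage from almost additive to linear functions is due to Hyers \cite{Hy}.

\section{Preliminaries}
In this section we define the quantities $z_n$ and compare them with the Fourier coefficients. Fix $R\ge1$. In Sections 2 and 3 all potentials satisfy $\|u\|\le R$, and the constants implicit in $O(\cdot)$ and $\lesssim$ depend only on $R$. Constants denoted by $C$ may also depend on $s$ and on a bound for $\|u\|_{H^s}$.

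For a non-negative sequence $a\in\ell^2(\Z)$ put
\[
d_n[a]:=\sum_k\frac{a_k}{\jb{n-k}},\qquad \e_n[a]:=\sum_k\frac{d_k[a]^2}{\jb{n-k}} .
\]
From the definitions and Young's inequality,
\begin{equation}\label{young}
a_n\le d_n[a]\le\e_n[a]^{1/2},\qquad \|\e[a]\|_{\ell^p}\le c_p\|a\|_{\ell^2}^2\quad(1<p\le\infty).
\end{equation}
From now on $a_k:=|\hat u(k)|$ and $a^s_k:=\jb k^sa_k$, and we write $d_n=d_n(u)$ and $\e_n=\e_n(u)$ for $d_n[a]$ and $\e_n[a]$. Both depend continuously on $u\in L^2$.

\begin{lem}\label{Ldecay}
If $s>0$, then $\|d\|_{\ell^2}\le C\|u\|_{H^s}$, $d_n\le C\jb n^{-\min(s,1)}$, and $\e_n\le C\jb n^{-\sigma(s)}$.
\end{lem}
\begin{proof}[Proof of Lemma \ref{Ldecay}]
By H\"older's inequality $\|a\|_{\ell^q}\le C\|u\|_{H^s}$ for some $1<q<2$, so the first claim follows from Young's inequality. In $d_n$, the terms with $|k|\ge|n|/2$ contribute at most $C\jb n^{-s}$. The others contribute at most $C\jb n^{-1}(\sum_{|k|\le|n|}\jb k^{-2s})^{1/2}\le C\jb n^{-\min(s,1)}$.

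In $\e_n$, the terms with $|k|<|n|/2$ contribute at most $C\jb n^{-1}$ by the first claim. Since $\sigma(s)/2=\min(s,1/2)$,
\[
\jb k^{\sigma(s)/2}d_k\le d_k[a^s]+\sum_la_l\jb{k-l}^{-1/2},
\]
and the right side is bounded in $\ell^p$ for some $2<p<\infty$. By H\"older's inequality the terms with $|k|\ge|n|/2$ therefore contribute at most $C\jb n^{-\sigma(s)}$.
\end{proof}

For smooth $u$, equation \eqref{nls} is the compatibility condition of the Zakharov--Shabat system $\partial_x\psi=U\psi$, $\partial_t\psi=V\psi$, where
\[
U=\begin{pmatrix}i\lambda&u\\ \kappa\bar u&-i\lambda\end{pmatrix},\qquad
V=\begin{pmatrix}-2i\lambda^2-i\kappa|u|^2&-2\lambda u+iu_x\\ -2\lambda\kappa\bar u-i\kappa\bar u_x&2i\lambda^2+i\kappa|u|^2\end{pmatrix}.
\]
For $u\in L^2$ let $M(x,\lambda)$ solve $\partial_xM=UM$, $M(0,\lambda)=I$. It is entire in $\lambda$ and continuous in $u$. Write
\[
M(1,\lambda)=\tfrac12\Delta(\lambda)I+\cN(\lambda),\qquad \cN=\begin{pmatrix}A&b\\ c&-A\end{pmatrix},\qquad W:=A^2+bc=\tfrac14\Delta^2-1 .
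\]
Along smooth solutions $\partial_tM(1,\lambda)=[V|_{x=0},M(1,\lambda)]$. Hence $\Delta$ and $W$ are conserved, and by approximation the same is true for solutions in $L^2$. For real $\lambda$ one has $M_{22}=\overline{M_{11}}$ and $M_{21}=\kappa\overline{M_{12}}$, so that $A\in i\R$ and $c=\kappa\bar b$. For such $\lambda$ both equations of the system preserve $|\psi_1|^2-\kappa|\psi_2|^2$. Set $E(x):=\diag(e^{i\lambda x},e^{-i\lambda x})$ and
\[
D_n:=\{|\lambda-n\pi|<1\},\qquad \delta_n:=\sup_{D_n}(|b|+|c|),\qquad d(\lambda):=\sum_k\frac{a_k}{1+|\lambda-k\pi|}.
\]
Note that $d(\lambda)\lesssim|\im\lambda|^{-1/2}$, and that $d(\lambda)\lesssim d_n$ if $|\re\lambda-n\pi|\le\pi/2$.

\begin{lem}\label{LM}
Let $0\le x\le1$.
\begin{itemize}
\item[(i)] $|M(x,\lambda)-E(x)|\lesssim e^{|\im\lambda|x}d(\lambda)$ for all $\lambda\in\C$. In particular $\delta_n\lesssim d_n$.
\item[(ii)] For $\lambda\in\overline{D_n}$ the diagonal entries of $M(x,\lambda)-E(x)$ are $O(\e_n)$.
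\item[(iii)] $\sum_n\delta_n^2\lesssim1$.
\end{itemize}
\end{lem}
\begin{proof}[Proof of Lemma \ref{LM}]
Let $U_0$ be the off-diagonal part of $U$ and $F(x):=\int_0^xE(x-x')U_0(x')E(x')dx'$. Then $M-E=F+\int_0^xE(x-x')U_0(M-E)\,dx'$. With $F_*(x):=e^{-|\im\lambda|x}|F(x)|$, Gronwall's inequality gives
\begin{equation}\label{gron}
e^{-|\im\lambda|x}|M(x,\lambda)-E(x)|\lesssim F_*(x)+\|F_*\|_{L^2(0,1)} .
\end{equation}
Expanding $u$ in its Fourier series yields $F_*\lesssim d(\lambda)$, which proves (i). For fixed $x$ and $|\mu|\le2$, Bessel's inequality gives $\sum_n|F(x,n\pi+\mu)|^2\lesssim1$. By \eqref{gron}, $\sum_n(|b|^2+|c|^2)(n\pi+\mu)\lesssim1$. Integrating in $\mu$ and using the mean value inequality, we get (iii).

For (ii), note that $\phi:=e^{-i\lambda x}M_{11}$ solves $\phi=1+\mathcal G\phi$, where
\[
\mathcal G\phi(x):=\kappa\int_0^xu(x')e^{-2i\lambda x'}\int_0^{x'}\bar u(x'')e^{2i\lambda x''}\phi(x'')\,dx''dx' .
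\]
By Gronwall's inequality $\sup|\phi-1|\lesssim\sup|\mathcal G1|$. Insert the Fourier series of $u$ (index $k$) and of $\bar u$ (index $l$). Compute the inner integral if $l\ne n$, and integrate by parts if $l=n\neq k$. This gives
\[
|\mathcal G1|\lesssim\sum_{k,l}\frac{a_ka_l}{\jb{l-n}}\Big(\frac1{\jb{k-l}}+\frac1{\jb{k-n}}\Big)\le2\e_n .
\]
The entry $M_{22}$ is treated in the same way.
\end{proof}

The next lemma prevents mass from travelling far in frequency. Let
\[
Q_{n,K}(u):=\sum_k\frac{K^2|\hat u(k)|^2}{K^2+\pi^2(n-k)^2}.
\]

\begin{lem}\label{Lcons}
There is $K_0=K_0(R)\ge2$ so that for any solution of \eqref{nls} and all $K\ge K_0$, $n\in\Z$, $t\in\R$,
\[
Q_{n,K}(u(t))=Q_{n,K}(u_0)+O(K^{-1}),\qquad \e_n(u(t))\lesssim Q_{n,K}(u_0)+K^{-1/2}.
\]
\end{lem}
\begin{proof}[Proof of Lemma \ref{Lcons}]
Let $\lambda=n\pi-iK$. The Fourier multiplier $G:=(\partial_x+2i\lambda)^{-1}$ has norm $O(K^{-1})$ on $L^2$ and norm $O(K^{-1/2})$ from $L^2$ to $L^\infty$. For large $K$, the contraction principle gives a periodic solution of $\Gamma=G(\kappa\bar u-u\Gamma^2)$ with $\|\Gamma\|_{L^\infty}\lesssim K^{-1/2}$. Hence $\|\Gamma-\kappa G\bar u\|\lesssim K^{-2}$. The vector $\exp(\int_0^x(i\lambda+u\Gamma))\,(1,\Gamma)^T$ solves $\partial_x\psi=U\psi$. So $M(1,\lambda)$ has an eigenvalue whose modulus has the logarithm
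\[
K+\re\int_0^1u\Gamma\,dx=K+\frac{\kappa}{2K}Q_{n,K}(u)+O(K^{-2})>0 .
\]
This eigenvalue is determined by $\Delta(\lambda)$, which proves the first claim.

For the second, split $a=a'+a''$, where $a'$ is the restriction of $a$ to $|k-n|\le K$. By \eqref{young}, $\e_n[a']\lesssim\|a'\|_{\ell^2}^2\lesssim Q_{n,K}(u)$. For $|k-n|\le K/2$ one has $d_k[a'']\lesssim K^{-1/2}$. Hence $\e_n[a'']\lesssim K^{-1}\log K+K^{-1/2}\|d\|_{\ell^4}^2\lesssim K^{-1/2}$.
\end{proof}

Let $\eta=\eta(R)>0$ be small. The finitely many conditions imposed on it below involve only $R$ and the constants of Lemma \ref{LM}. We call $n$ \emph{regular} for $u$ if $\e_n(u)\le\eta$. By Lemma \ref{Lcons} we can fix $K_1=K_1(R)\ge K_0$ so large that the set
\[
\cB:=\{n\in\Z\mid Q_{n,K_1}(u_0)\ge K_1^{-1/2}\}
\]
has the following property for all potentials $u(t)$, $t\in\R$:
\begin{equation}\label{B}
\#\cB\lesssim1,\qquad \e_n\le\eta\ \text{ for } n\notin\cB,\qquad d(\lambda)^2\le\eta\ \text{ for }|\im\lambda|\ge K_1 .
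\end{equation}
The bound on $\#\cB$ holds because $\sum_nQ_{n,K_1}(u_0)\lesssim K_1$. If $u_0$ varies in a bounded subset of $H^s$ with $s>0$, then $Q_{n,K_1}(u_0)\to0$ uniformly as $|n|\to\infty$, so $\cB$ lies in a fixed finite interval.

Let $n$ be regular. On $\overline{D_n}$ we have $A=i\sin\lambda+O(\e_n)$. Therefore $A$ has exactly one zero $\nu_n$ there. It is simple, it is real by symmetry, and $\nu_n=n\pi+O(\e_n)$. We define
\[
z_n=z_n(u):=(-1)^nb(\nu_n).
\]
This quantity is continuous in $u\in L^2$. Moreover $c(\nu_n)=(-1)^n\kappa\bar z_n$ and $|z_n|\le\delta_n$.

On the interval $I_n:=[n\pi-\frac14,n\pi+\frac14]$ the function $W$ is real. As $W=-\sin^2\lambda+O(\e_n)$ on $D_n$, Cauchy's estimate gives $W''\le-1$ on $I_n$. Since $W(\nu_n)=\kappa|z_n|^2$ and $W'(\nu_n)=(bc)'(\nu_n)=O(\delta_n|z_n|)$, Taylor's formula gives
\begin{equation}\label{modulus}
\max_{I_n}W=\kappa|z_n|^2\big(1+O(\delta_n^2)\big).
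\end{equation}
The left side is conserved. We close this section by comparing $z_n$ with $\hat u(n)$. For $s>0$ put
\[
g_n(u):=\e_n[a^s]+d_n+\sum_k\frac{a^s_k}{\jb{n-k}^{1+s}} .
\]
By \eqref{young} and Lemma \ref{Ldecay}, the map $g:H^s\to\ell^2$ is continuous and bounded on bounded sets.

\begin{prop}\label{Pz}
One has $\sum_{n\ {\rm regular}}|z_n-\hat u(n)|\lesssim1$. If $u\in H^s$ with $s>0$, then for all regular $n$
\[
\jb n^{s+\sigma(s)}|z_n-\hat u(n)|\le Cg_n(u).
\]
\end{prop}
\begin{proof}[Proof of Proposition \ref{Pz}]
\emph{Step 1: reduction to a series.} Let $\mu:=\nu_n-n\pi$ and $u_n:=ue^{-2\pi inx}$. The matrix $\tilde M(x):=\diag(e^{-i\pi nx},e^{i\pi nx})M(x,\nu_n)$ is the fundamental solution for the matrix $\tilde U$ obtained from $U$ by replacing $(\lambda,u)$ with $(\mu,u_n)$. Let $\Pi$ be the projection onto functions of mean zero. We look for periodic $f_1,f_2$ of mean zero with
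\begin{equation}\label{LS}
(\partial_x-i\mu)f_1=\Pi\big(u_n(1+f_2)\big),\qquad(\partial_x+i\mu)f_2=\kappa\Pi(\bar u_nf_1).
\end{equation}
In terms of the sequences $\hat f_1(j)$ and $\hat f_2(-j)$, each step of the iteration for \eqref{LS} is majorized by the operator $\cT=\cT[a]$ on $\ell^1$ given by
\[
(\cT\xi)(j):=\frac1{|j|}\sum_la_{n+j+l}\,\xi(l)\quad(j\ne0),\qquad(\cT\xi)(0):=0 .
\]
Let $\mathbf e$ be the unit sequence supported at $0$. From $\|\cT\xi\|_{\ell^1}\le\sum_ld_{n+l}|\xi(l)|$ and the Cauchy--Schwarz inequality we get, for any non-negative $a',a''\in\ell^2$,
\begin{equation}\label{T}
\|\cT[a']\mathbf e\|_{\ell^1}\le d_n[a'],\qquad\|\cT^2\mathbf e\|_{\ell^1}\le\e_n,\qquad
\|\cT[a']\cT[a'']\|_{\ell^1\to\ell^1}\le\e_n[a']^{1/2}\|a''\|_{\ell^2}.
\end{equation}
We require $R\eta^{1/2}\le1/2$, so that $\|\cT^2\|\le1/2$. The iteration then converges, with $\|f_1\|_\cA\le2d_n$ and $\|f_2\|_\cA\le2\e_n$. The vector $f:=(f_1,1+f_2)^T$ satisfies $\partial_xf=\tilde Uf-\beta$ with a constant vector $\beta$, whose first component is $\beta_1=\int_0^1u_n(1+f_2)dx$. Hence
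\[
|\beta_1-\hat u(n)|\le\sum_{m\ge1}S_m(n),\qquad S_m(n):=\sum_{j_1,\dots,j_{2m}\ne0}\frac{a_{k_0}a_{k_1}\cdots a_{k_{2m}}}{|j_1|\cdots|j_{2m}|},
\]
where $k_i:=n+j_i+j_{i+1}$ and $j_0=j_{2m+1}:=0$. Integrating $\partial_x(\tilde M^{-1}f)=-\tilde M^{-1}\beta$ over a period gives
\[
\big(I-\tilde M(1)^{-1}\big)f(0)=J\beta,\qquad J:=\int_0^1\tilde M(x)^{-1}dx .
\]
The off-diagonal entries of $\tilde M(1)$ are $z_n$ and $\kappa\bar z_n$, and both diagonal entries equal $(1+\kappa|z_n|^2)^{1/2}$. So the left side is $\big(z_n(1+O(\e_n)),\,O(d_n|z_n|)\big)^T$. By Lemma \ref{LM} and $\mu=O(\e_n)$, the matrices $J$ and $J^{-1}$ have diagonal entries $1+O(\e_n)$ and off-diagonal entries $O(d_n)$. It follows that $\beta_1=z_n(1+O(\e_n))$, and so
\begin{equation}\label{zS}
|z_n-\hat u(n)|\lesssim\e_na_n+\sum_{m\ge1}S_m(n).
\end{equation}
The term $\e_na_n$ obeys both claimed bounds, by \eqref{young} and Lemma \ref{Ldecay}.

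\emph{Step 2: the $\ell^1$ bound.} We have $\sum_nS_1(n)\le\sum_ka_kd_k^2\le\|d\|_{\ell^3}^3\lesssim1$. Bounding $a_{k_{2m-1}}$ by its supremum gives
\begin{equation}\label{Sm}
S_m(n)\le d_n\|a\|_{\ell^\infty}\|\cT^{2m-1}\mathbf e\|_{\ell^1}\le Rd_n^2\,(R\e_n^{1/2})^{m-1}.
\end{equation}
Thus $\sum_{m\ge2}S_m(n)\lesssim\e_n^{3/2}$, which is summable by \eqref{young}.

\emph{Step 3: the weighted bound.} Consider first the part $S_m'$ of $S_m$ where all $|j_i|\le|n|/4$. There all $|k_i|\ge|n|/2$. Put weights on $a_{k_0}$, $a_{k_{2m-1}}$, $a_{k_{2m}}$ and argue as in \eqref{Sm}. This gives
\[
\jb n^{3s}S_m'(n)\le C2^{-m}d_n[a^s]^2\le C2^{-m}g_n .
\]

In the remaining part, $|j_p|^{-1}\le4\jb n^{-1}$ for some $p$. Since $n=k_0-k_1+\dots+k_{2m}$, we also have $\jb n\le(2m+1)\jb{k_i}$ for some $i$. Therefore
\[
\jb n^{s+1}(S_m-S'_m)(n)\le4(2m+1)^s\sum_{p=1}^{2m}\sum_{i=0}^{2m}S_m^{p,i}(n),
\]
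where $S_m^{p,i}$ is obtained from $S_m$ by deleting the denominator $|j_p|$ and replacing $a_{k_i}$ with $a^s_{k_i}$. It suffices to show that $S_m^{p,i}(n)\le C2^{-m}g_n$.

The index $j_p$ occurs only in the factors with indices $k_{p-1}$ and $k_p$, and the sum of their product over $j_p$ is at most $C$. What remains is the product of the $\ell^1$ norms of two strings of operators applied to $\mathbf e$. The strings have lengths $p-1$ and $2m-p$. At most one operator is $\cT[a^s]$, and the others are $\cT$. Group them into $m-1$ adjacent pairs and one single operator acting on $\mathbf e$. By \eqref{T}, each of these $m$ groups contributes a factor at most $C\e_n[a^s]^{1/2}$, and each group without a weight contributes at most $1/2$. For $m\ge2$ this gives $S^{p,i}_m(n)\le C2^{-m}\e_n[a^s]$.

For $m=1$ we have to estimate $\sum_{j\ne0}|j|^{-1}a_{n+j}\sum_ka_{k+j}a_k$ with a weight on one factor. If the weight is in the inner sum, the result is at most $Cd_n$. Otherwise we use $\sum_ka_{k+j}a_k\le C\jb j^{-s}$ and obtain the last term of $g_n$.
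\end{proof}

\section{Frequencies}
In this section we construct the frequencies. Let $u$ be a solution of \eqref{nls} in $L^2$. We write $z_n(t)$, $d_n(t),\dots$ for $z_n(u(t))$, $d_n(u(t)),\dots$, and put
\[
e_n(t):=\e_n(t)+\sum_{k\in\cB}\frac1{\jb{n-k}},\qquad\bar e_n:=\liminf_{T\to\infty}\frac1T\int_0^Te_n(t)\,dt .
\]
Let $n\notin\cB$. By \eqref{modulus}, $z_n(t)$ vanishes either for all $t$ or for none. In the second case let $\theta_n(t)$ be the continuous argument of $z_n(t)/z_n(0)$ with $\theta_n(0)=0$.

\begin{thm}\label{Tphase}
Let $n\notin\cB$ and $z_n(0)\ne0$. Then $\omega_n:=-\lim_{t\to\infty}\theta_n(t)/t$ exists, $|\omega_n-\tilde\omega_n|\lesssim\sup_td_n(t)^2$, and
\begin{equation}\label{zt}
|z_n(t)-e^{-i\omega_nt}z_n(0)|\lesssim|z_n(0)|\big(e_n(0)+e_n(t)+\bar e_n\big)\qquad\forall t\in\R .
\end{equation}
\end{thm}
\begin{proof}[Proof of Theorem \ref{Tphase}]
In Lemmas \ref{Lasym} and \ref{Ladd} below we prove, for smooth solutions and all $t,\tau\in\R$, that
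\begin{align}
|\theta_n(t)+\tilde\omega_nt|&\lesssim1+|t|\sup_{|t'|\le|t|}d_n(t')^2,\label{asym}\\
|\theta_n(t+\tau)-\theta_n(t)-\theta_n(\tau)|&\lesssim e_n(0)+e_n(t)+e_n(\tau)+e_n(t+\tau).\label{add}
\end{align}
The only property of $\cB$ used there is \eqref{B}. Truncating the Fourier series of $u_0$ does not increase $Q_{n,K_1}$, so the solutions with truncated data satisfy \eqref{B} with the same set $\cB$. They converge to $u$ in $L^2$, locally uniformly in time. Hence \eqref{asym} and \eqref{add} hold for $u$.

The right side of \eqref{add} is $O(1)$. As in \cite{Hy}, the sequence $2^{-j}\theta_n(2^jt)$ therefore converges to an additive function of $t$ which differs from $\theta_n(t)$ by $O(1)$. Being locally bounded, this function is linear. Thus $\theta_n(t)=-\omega_nt+O(1)$, and \eqref{asym} gives the bound on $\omega_n-\tilde\omega_n$. Moreover, as $T\to\infty$,
\[
\frac1T\int_0^T\big(\theta_n(t+\tau)-\theta_n(\tau)\big)d\tau=\frac1T\Big(\int_T^{T+t}\theta_n-\int_0^t\theta_n\Big)\longrightarrow-\omega_nt .
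\]
Averaging \eqref{add} in $\tau$ thus yields $|\theta_n(t)+\omega_nt|\lesssim e_n(0)+e_n(t)+\bar e_n$. Together with \eqref{modulus} and $\delta_n^2\lesssim\e_n$, this proves \eqref{zt}.
\end{proof}

For the rest of this section $u$ is a smooth solution satisfying \eqref{B}. Let
\[
Z:=\bigcup_{n\in\cB}\big\{|\re\lambda-n\pi|\le\tfrac\pi2,\ |\im\lambda|\le K_1\big\},\qquad
\Omega:=\C\setminus\Big(Z\cup\bigcup_{n\notin\cB}\big\{|\lambda-n\pi|\le\tfrac14\big\}\Big).
\]
For $n\notin\cB$, the set $\Omega$ contains the ring $\cR_n:=\{\frac14<|\lambda-n\pi|<1\}$ and the circle $\cC_n:=\{|\lambda-n\pi|=\frac34\}$. On $\overline\Omega$ one has $|\sin\lambda|\gtrsim e^{|\im\lambda|}$ and, at all times, $d(\lambda)\lesssim\eta^{1/2}$. Lemma \ref{LM} then gives
\[
\cN=i\sin\lambda\,\big(\diag(1,-1)+O(d(\lambda))\big).
\]
Hence $W$ has an analytic square root $y=i\sin\lambda\,(1+O(d(\lambda)))$ on $\Omega$, which does not depend on $t$. The eigenspace of $\cN$ for the eigenvalue $y$ is spanned by $(1,\Gamma)^T$, where
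\[
\Gamma:=\frac c{A+y}=O(d(\lambda)).
\]
On $\cR_n$ both $y$ and $1/y$ are $O(1)$, and
\begin{equation}\label{yA}
y-A=\frac{bc}{y+A}=O(\delta_n^2).
\end{equation}
We shall use the mean
\[
\cM_n(f):=\oint_{\cC_n}\frac{f\,d\lambda}{y}\Big/\oint_{\cC_n}\frac{d\lambda}{y}.
\]
The denominator is close to $\pm2\pi$, so $|\cM_n(f)|\lesssim\sup_{\cC_n}|f|$. Furthermore $\cM_n(1)=1$, and $\cM_n(yq)=0$ whenever $q$ is analytic on and inside $\cC_n$.

Let $\Psi(t,\lambda)$ solve $\partial_t\Psi=V|_{x=0}\Psi$, $\Psi(0,\lambda)=I$. It is entire in $\lambda$, has determinant one, and satisfies $\cN(t)\Psi(t)=\Psi(t)\cN(0)$. Therefore, for $\lambda\in\Omega$,
\begin{equation}\label{ell}
\Psi(t)\begin{pmatrix}1\\ \Gamma(0)\end{pmatrix}=e^{\ell(t)}\begin{pmatrix}1\\ \Gamma(t)\end{pmatrix},\qquad
\ell(t)=\ell(t,\lambda):=\int_0^t(V_{11}+V_{12}\Gamma)|_{x=0}\,dt' .
\end{equation}
The function $\ell(t)$ is analytic on $\Omega$. The next lemma shows how it encodes $\theta_n(t)$.

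\begin{lem}\label{Lloc}
For $n\notin\cB$ and $t\in\R$ there is an analytic function $q$ on $D_n$ such that
\[
\ell(t)=\tfrac i2\theta_n(t)+yq+O\big(\delta_n(0)^2+\delta_n(t)^2\big)\qquad\text{on }\cR_n .
\]
If $z_n(0)=0$, this holds with a suitable real number in place of $\theta_n(t)$, which we again denote by $\theta_n(t)$.
\end{lem}
\begin{proof}[Proof of Lemma \ref{Lloc}]
Suppose first that $z_n(0)\ne0$. We conjugate $\cN$ so that its lower left entry becomes independent of $\lambda$. By the maximum principle, $f\mapsto(f-f(\nu_n))/(2A)$ is an operator of norm $O(1)$ on the disc algebra of $D_n$. Applying it to $f=c-b\xi^2$ and using the contraction principle, we find $\xi=O(\delta_n)$ in this algebra and a constant $\zeta$ with
\[
c-2A\xi-b\xi^2=\zeta .
\]
By the implicit function theorem, $\xi$ and $\zeta$ are $C^1$ in $t$. Evaluation at $\nu_n$ gives
\begin{equation}\label{zeta}
\zeta=(-1)^n\kappa\bar z_n\big(1+O(\delta_n^2)\big)\ne0 .
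\end{equation}
With $\tilde A:=A+b\xi$, put
\[
G:=\begin{pmatrix}1&0\\-\xi&1\end{pmatrix},\qquad\tilde\cN:=G\cN G^{-1}=\begin{pmatrix}\tilde A&b\\ \zeta&-\tilde A\end{pmatrix},\qquad\tilde V:=(\partial_tG+GV|_{x=0})G^{-1}.
\]
The matrix $\tilde V$ is traceless and analytic on $D_n$. The lower left entry of $\partial_t\tilde\cN=[\tilde V,\tilde\cN]$ reads $\partial_t\zeta=2\tilde V_{21}\tilde A-2\tilde V_{11}\zeta$. On $\cR_n$, the vector $\tilde\psi:=e^{\ell}G(1,\Gamma)^T$ satisfies $\partial_t\tilde\psi=\tilde V\tilde\psi$ and $\tilde\cN\tilde\psi=y\tilde\psi$. Its components are thus $\tilde\psi_1=e^\ell$ and $\tilde\psi_2=\zeta e^\ell/(\tilde A+y)$, and
\[
\partial_t\log\tilde\psi_2=\tilde V_{21}\frac{\tilde A+y}\zeta-\tilde V_{11}=\frac{\partial_t\zeta}{2\zeta}+y\frac{\tilde V_{21}}\zeta .
\]
Equivalently,
\[
\partial_t\ell=-\frac12\partial_t\log\zeta+y\frac{\tilde V_{21}}\zeta+\partial_t\log\frac{\tilde A+y}{2y}.
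\]
We integrate in time and set $q:=\int_0^t\tilde V_{21}/\zeta\,dt'$. By \eqref{zeta} and \eqref{modulus}, the first term contributes $\frac i2\theta_n(t)$ up to the stated error. By \eqref{yA}, $(\tilde A+y)/(2y)=1+O(\delta_n^2)$ stays close to $1$ at all times, so the last term contributes only to the error.

Now suppose that $z_n\equiv0$. Then $b/A$ and $c/A$ are analytic and $O(\delta_n)$ on $D_n$. So $y=A(1+bc/A^2)^{1/2}$ extends analytically to $D_n$. Its only zero is the simple zero $\nu_n$, which is therefore independent of $t$. The functions $\Gamma$ and $\ell(t)$ extend as well, with $\Gamma=O(\delta_n)$. Hence $\ell(t)=\ell(t,\nu_n)+yq$ with $q$ analytic on $D_n$. Since $\Psi(t,\nu_n)$ preserves $|\psi_1|^2-\kappa|\psi_2|^2$, formula \eqref{ell} gives $\re\ell(t,\nu_n)=O(\delta_n(0)^2+\delta_n(t)^2)$.
\end{proof}

\begin{lem}\label{Lasym}
There is an analytic function $p$ on $\Omega$, independent of $t$, such that
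\begin{equation}\label{ellp}
\ell(t,\lambda)=-2i\big(p(\lambda)^2+\kappa\|u_0\|^2\big)t+O\big(d_*+|t|d_*^2\big),
\end{equation}
where $d_*$ is the supremum of $d(\lambda)$ over the times $|t'|\le|t|$. Moreover, \eqref{asym} holds.
\end{lem}
\begin{proof}[Proof of Lemma \ref{Lasym}]
Translations of $u$ change neither $|\hat u|$ nor $W$. Let $\cN(x,t)$ and $\Gamma(x,t)$ belong to the potential $u(\cdot+x,t)$. Then $\partial_x\cN=[U,\cN]$ and $\partial_t\cN=[V,\cN]$. So the solution of the Zakharov--Shabat system which equals $(1,\Gamma)^T$ at $x=t=0$ has the form $e^{L}(1,\Gamma)^T$, with $L(0,t)=\ell(t)$ and
\[
\partial_xL=i\lambda+u\Gamma,\qquad\partial_tL=V_{11}+V_{12}\Gamma,\qquad\partial_x\Gamma=\kappa\bar u-2i\lambda\Gamma-u\Gamma^2 .
\]
Put $p:=\lambda-i\int_0^1u\Gamma dx=\lambda+O(d(\lambda))$. Then $e^{ip}$ is the eigenvalue $\Delta/2+y$ of $M(1,\lambda)$. Hence $p$ is independent of $t$, and $y=i\sin p$. Integrating the term $iu_x\Gamma$ by parts, we obtain
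\begin{align*}
\int_0^1\partial_tL\,dx&=-2i\lambda^2-2i\kappa\|u\|^2-4\lambda\int_0^1u\Gamma dx+i\int_0^1u^2\Gamma^2dx\\
&=-2i\big(p^2+\kappa\|u\|^2\big)+O\big(d(\lambda)^2\big).
\end{align*}
As $\int_0^1L\,dx=\ell(t)+i\lambda/2+O(d(\lambda))$, this proves \eqref{ellp}.

On and inside $\cC_n$ one has $|W|\le\sinh^2(3/4)+O(\eta)<3/4$. By the power series of the arcsine, $p=n\pi+yr$ on $\cC_n$, where $r$ is a power series in $W$ and so is analytic and $O(1)$ on and inside $\cC_n$. By \eqref{yA},
\[
p^2=n^2\pi^2+y\big(2n\pi r+A(0)r^2\big)+O(\delta_n(0)^2)\quad\text{on }\cC_n .
\]
Hence $\cM_n(p^2)=n^2\pi^2+O(d_n(0)^2)$. Applying $\cM_n$ to \eqref{ellp} and using Lemma \ref{Lloc}, we get \eqref{asym}.
\end{proof}

It remains to prove \eqref{add}. Fix $t,\tau\in\R$ and put
\[
h:=\ell(t+\tau)-\ell(t)-\ell(\tau),\qquad\Theta_n:=\tfrac12\big(\theta_n(t+\tau)-\theta_n(t)-\theta_n(\tau)\big)\in\R .
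\]
By \eqref{ellp} and the smoothness of $u$, $h(\lambda)\to0$ as $\lambda\to\infty$ in $\Omega$. No uniformity in this limit will be needed. Let $\hat\delta_n$ be the maximum of $\delta_n$ over the four times $0,t,\tau,t+\tau$. Then $\sum_n\hat\delta_n^2\lesssim1$ by Lemma \ref{LM}. For $n\notin\cB$, Lemma \ref{Lloc} gives
\begin{equation}\label{hloc}
h=i\Theta_n+yq_n+\rho_n\quad\text{on }\cR_n,\qquad|\rho_n|\lesssim\hat\delta_n^2,
\end{equation}
with $q_n$ analytic on $D_n$ and $\rho_n$ analytic on $\cR_n$. So far we have no bound on $q_n$ that is uniform in $t$ and $\tau$, and no information on $h$ near $Z$. The following lemma supplies both.

\begin{lem}\label{Lpot}
If $\operatorname{dist}(\lambda,Z)\ge1/4$ and $\operatorname{dist}(\lambda,\pi\Z)\ge3/4$, then $|h'(\lambda)|\lesssim1$.
\end{lem}
\begin{proof}[Proof of Lemma \ref{Lpot}]
\emph{Step 1: extension across $Z$.} Since $\cN(0)$ is a traceless $2\times2$ matrix,
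\[
\big(\cN(0)+\cN(t)\big)\Psi(t)=\cN(0)\Psi(t)+\Psi(t)\cN(0)=\tr\big(\cN(0)\Psi(t)\big)I+\tr\big(\Psi(t)\big)\cN(0).
\]
The eigenvalues of this matrix are $f_t^\pm:=\tr(\cN(0)\Psi(t))\pm y\tr\Psi(t)$. Outside $\Omega$ we let $y$ be either square root of $W$; a change of root interchanges $f_t^+$ and $f_t^-$. The product $P_t:=f_t^+f_t^-=\det(\cN(0)+\cN(t))$ is entire.

For $\lambda\in\Omega$, let $\hat\delta(\lambda)$ be the maximum of $(|b|+|c|)/|y|$ over the four times. It is $O(\eta^{1/2})$, tends to zero at infinity, and is $O(\hat\delta_n)$ on $\cR_n$. Apply the above matrix to $(1,\Gamma(0))^T$, use \eqref{ell}, and take the first component. This gives the first of the two formulas
\[
f_t^+=e^{\ell(t)}\big(A(0)+y+b(0)\Gamma(t)\big)=2ye^{\ell(t)}\big(1+O(\hat\delta^2)\big),\qquad P_t=-4y^2\big(1+O(\hat\delta^2)\big),
\]
and the second follows by expanding the determinant. The same formulas hold with $\tau$ or $t+\tau$ in place of $t$. Define
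\[
F^\pm:=f^\pm_{t+\tau}f_t^\mp f_\tau^\mp,\qquad P:=F^+F^-=P_{t+\tau}P_tP_\tau,\qquad
\phi_0:=\log\max(|F^+|,|F^-|)-\tfrac12\log|P| .
\]
The function $\max(|F^+|,|F^-|)$ is single valued and continuous on $\C$. Its logarithm is subharmonic off the isolated zeros of $W$, and hence on all of $\C$. The entire function $P$ has no zeros in $\overline\Omega$. By Rouch\'e's theorem, applied to $P$ and $64\sin^6\lambda$, it has $6\,\#\cB$ zeros in $Z$. On $\Omega$ we have $F^+/F^-=-e^{2(h+\rho)}$ with $\rho$ analytic and $\rho=O(\hat\delta^2)$. Thus
\[
\phi_0=\tfrac12\big|\log|F^+/F^-|\big|=|\re(h+\rho)|\qquad\text{on }\Omega .
\]

\emph{Step 2: extension across the small discs.} Let $\chi_n$ be the translates of one smooth function, with $\chi_n=0$ for $|\lambda-n\pi|\le1/3$ and $\chi_n=1$ for $|\lambda-n\pi|\ge1/2$. Define
\[
\phi:=\big|\re(yq_n)+\chi_n\re(\rho_n+\rho)\big|\quad\text{on }D_n,\ n\notin\cB,\qquad\phi:=\phi_0\quad\text{elsewhere}.
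\]
As $\Theta_n$ is real, \eqref{hloc} shows that $\phi=\phi_0$ for $1/2\le|\lambda-n\pi|<1$. For $|\lambda-n\pi|<1/3$, the function $\phi=|\re(yq_n)|$ does not depend on the choice of root. It is continuous, and subharmonic off the zeros of $W$, hence subharmonic. On $\cR_n$, $\phi$ is the absolute value of a smooth function whose Laplacian is $O(\hat\delta_n^2)$, by Cauchy's estimate. Since the maximum of two subharmonic functions is subharmonic, the distributional Laplacian satisfies $\nabla^2\phi\ge-O(\hat\delta_n^2)$ there. Altogether $\phi\in L^1_{\rm loc}(\C)$ and
\[
\nabla^2\phi\ge-\mathfrak m,\qquad\mathfrak m(\C)\lesssim\#\cB+\sum_n\hat\delta_n^2\lesssim1,
\]
where the positive measure $\mathfrak m$ has mass $\pi$ at each zero of $P$ in $Z$, counted with multiplicity, and density $O(\hat\delta_n^2)$ on $\cR_n$. Moreover $\phi\to0$ at infinity. On $\Omega$ this holds because $h$, $\rho$ and $\hat\delta_n$ tend to zero, and in the small discs it follows from the maximum principle.

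\emph{Step 3: the gradient bound.} Let $0\le\chi\le1$ be a test function equal to $1$ near $0$, and let $\chi^r:=\chi(\cdot/r)$. Then $\int\phi\,\nabla^2\chi^r\to0$ as $r\to\infty$. So the positive measure $\nabla^2\phi+\mathfrak m$ has total mass $\mathfrak m(\C)$, and $\nabla^2\phi$ has total variation at most $2\mathfrak m(\C)$. Let $\mathcal K:=\frac1{2\pi}\nabla\log|\lambda|$. In the identity
\[
\nabla(\chi^r\phi)=\mathcal K*\big(\chi^r\nabla^2\phi+2\operatorname{div}(\phi\nabla\chi^r)-\phi\nabla^2\chi^r\big),
\]
the contributions of the last two terms tend to zero locally uniformly as $r\to\infty$. Hence $\nabla\phi=\mathcal K*\nabla^2\phi$. By Fubini's theorem, $\int_D|\nabla\phi|\lesssim1$ for every disc $D$ of radius $1/8$.

Let the center $\lambda$ of $D$ be as in the statement. Then $\phi=|\re(h+\rho)|$ on $D$, so $|\nabla\phi|=|h'+\rho'|$ almost everywhere on $D$. The mean value property gives $|h'(\lambda)+\rho'(\lambda)|\lesssim1$, and Cauchy's estimate gives $|\rho'(\lambda)|\lesssim1$.
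\end{proof}

\begin{lem}\label{Ladd}
Estimate \eqref{add} holds for all $n\notin\cB$.
\end{lem}
\begin{proof}[Proof of Lemma \ref{Ladd}]
The set $Z':=\bigcup_{k\in\cB}\{|\re\lambda-k\pi|\le2,\ |\im\lambda|\le K_1+1\}$ is a disjoint union of rectangles of total perimeter $O(1)$. It does not meet the discs $D_k$ with $k\notin\cB$. Lemma \ref{Lpot} applies on $\partial Z'$ and on the circles $\cC_k$, $k\notin\cB$. So on each of these closed contours $h$ equals a constant plus $O(1)$.

Let $|\lambda-n\pi|=7/8$. Since $h$ tends to zero on the circles of radius $(j+\frac12)\pi$ about the origin, Cauchy's formula gives
\[
h(\lambda)=\frac1{2\pi i}\oint_{\partial Z'}\frac{h(\lambda')}{\lambda-\lambda'}\,d\lambda'+\lim_{j\to\infty}\sum_{k\notin\cB,\,|k|\le j}\frac1{2\pi i}\oint_{\cC_k}\frac{h(\lambda')}{\lambda-\lambda'}\,d\lambda' .
\]
The point $\lambda$ lies outside all these contours. On each of them we may therefore subtract from $h$ any function that is analytic on and inside it. Subtracting constants, we see that the first integral is $O(\sum_{k\in\cB}\jb{n-k}^{-1})$.

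On $\cC_k$ we have $h=\cM_k(h)+O(1)$, and $\cM_k(h)=i\Theta_k+O(\hat\delta_k^2)$ by \eqref{hloc}. Hence $q_k=O(1)$ on $\cC_k$, and \eqref{yA} gives
\[
h=i\Theta_k+A(0)q_k+O(\hat\delta_k^2)\qquad\text{on }\cC_k .
\]
The first two terms are analytic on $D_k$, so the integral over $\cC_k$ is $O(\hat\delta_k^2\jb{n-k}^{-1})$. Finally, we move the contour in $\cM_n(h)$ to the circle $|\lambda-n\pi|=7/8$ and conclude that
\[
|\Theta_n|\lesssim|\cM_n(h)|+\hat\delta_n^2\lesssim\sum_{k\in\cB}\frac1{\jb{n-k}}+\sum_k\frac{\hat\delta_k^2}{\jb{n-k}} .
\]
As $\delta_k\lesssim d_k$, this implies \eqref{add}.
\end{proof}

\section{Proof of the main results}
We now prove the theorems of Section 1 and then identify the frequencies in the defocusing case. Given $u_0\in L^2$, let $R$ be the least positive integer with $\|u_0\|\le R$. On a bounded set of data only finitely many values of $R$ occur. If $n\notin\cB$ and $z_n(0)\ne0$, define $\omega_n$ by Theorem \ref{Tphase}. For all other $n$ put $\omega_n:=\tilde\omega_n$. The latter choice plays no role in the proof of Theorem \ref{T1}.

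\begin{proof}[Proof of Theorem \ref{T1}]
Let $r_n(t)$ be the $n$th Fourier coefficient of $u(t)-v(t)$. For $n\in\cB$ we use $|r_n(t)|\le2R$. For $n\notin\cB$, estimate \eqref{zt} holds, trivially so if $z_n(0)=0$. As $e_n\lesssim1$, it gives
\begin{equation}\label{r}
|r_n(t)|\lesssim|z_n(t)-\hat u(n,t)|+|z_n(0)-\hat u_0(n)|+|\hat u_0(n)|\big(e_n(0)+e_n(t)+\bar e_n\big).
\end{equation}
By \eqref{young} and \eqref{B}, $\|e(t)\|_{\ell^2}\lesssim1$. By Minkowski's inequality and Fatou's lemma, also $\|\bar e\|_{\ell^2}\lesssim1$. Proposition \ref{Pz} and the Cauchy--Schwarz inequality now prove (ii).

For (i), let $u_0$ vary in a bounded subset of $H^s$, so that $\cB$ lies in a fixed interval. Assume for the moment that the corresponding solutions are uniformly bounded in $H^s$. By Lemma \ref{Ldecay}, $e_n(t)+\bar e_n\le C\jb n^{-\sigma(s)}$. Then \eqref{r} and Proposition \ref{Pz} give
\begin{equation}\label{rg}
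\jb n^{s+\sigma(s)}|r_n(t)|\le C\big(g_n(u(t))+g_n(u_0)\big),\qquad n\notin\cB,
\end{equation}
and the claimed bound follows.

To remove the assumption, let $s_0:=\min(s,1/4)$. By Lemma \ref{Lcons}, the quantity
\[
\|u\|^2-Q_{0,K}(u)=\sum_k\frac{\pi^2k^2}{K^2+\pi^2k^2}|\hat u(k)|^2
\]
is conserved up to $O(1/K)$. Multiply by $K^{2s_0-1}$ and integrate over $K\ge K_0$. The error is integrable, and the resulting weight is comparable to $|k|^{2s_0}$. So the solutions are uniformly bounded in $H^{s_0}$. Suppose that they are uniformly bounded in $H^{s'}$ with $s_0\le s'<s$. By the previous paragraph $u-v$ is then uniformly bounded in $H^{s'+\sigma(s')}$. Since $\|v(t)\|_{H^s}=\|u_0\|_{H^s}$, the solutions are uniformly bounded in $H^{\min(s,s'+\sigma(s'))}$. We reach $s$ in finitely many steps.

The ranges of $v$ and of $u-v$ are relatively compact in $H^s$. Hence so is the range of $u$, and $\{g(u(t))\mid t\in\R\}$ is relatively compact in $\ell^2$. By \eqref{rg}, the Fourier tails of $u(t)-v(t)$ tend to zero in $H^{s+\sigma(s)}$ uniformly in $t$. As each $r_n$ is bounded and continuous, this gives continuity and relative compactness.
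\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
By Theorem \ref{T1}, the solutions are uniformly bounded in $H^s$. The claim follows from Theorem \ref{Tphase} and Lemma \ref{Ldecay}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Since $0<\gamma(s)\le1$, Theorem \ref{T4} gives
\[
|e^{-i\omega_nt}-e^{-i\tilde\omega_nt}|\le2|(\omega_n-\tilde\omega_n)t|^{\gamma(s)}\le C|t|^{\gamma(s)}\jb n^{-\sigma(s)} .
\]
Thus $\|v(t)-w(t)\|_{H^{s+\sigma(s)}}\le C|t|^{\gamma(s)}$, and it remains to apply Theorem \ref{T1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Fix $\sigma'>\sigma(s)$, $T>0$ and $\Lambda>0$. The set of $u_0\in H^s$ for which the supremum in the statement is at most $\Lambda$ is closed, by well-posedness and Fatou's lemma. Countably many triples $(\sigma',T,\Lambda)$ suffice. By Baire's theorem we therefore only have to show that this set has empty interior.

Let $\phi_0$ be a trigonometric polynomial with $\widehat{|\phi_0|^2}(1)\ne0$. Such polynomials are dense in $H^s$. For $0<\epsilon\le1$ and a large integer $N$, put $\alpha:=\epsilon N^{-s}$ and
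\[
u_0:=\phi_0+e^{2\pi iNx}\psi_0,\qquad\psi_0:=\begin{cases}\alpha&\text{if }\sigma'>1,\\ \alpha(1+e^{-2\pi ix})&\text{if }\sigma'\le1.\end{cases}
\]
Then $\|u_0-\phi_0\|_{H^s}\le2\epsilon$ and $\hat u_0(N+1)=0$. It suffices to prove that
\begin{equation}\label{goal}
N^{s+\sigma'}\sup_{0\le t\le T}|\hat u(N+1,t)|\to\infty\qquad\text{as }N\to\infty .
\end{equation}
In the rest of this proof, constants may depend on everything except $N$ and $t$.

Let $\phi$ and $\psi$ solve \eqref{nls} with data $\phi_0$ and $\psi_0$. After decreasing $T$, the local theory in the algebra $\cA$ shows that $\|u(t)\|_\cA=O(1)$ on $[0,T]$. By persistence of regularity, $\phi$ and each of its derivatives are $O(1)$ there, while $\psi$ and each of its derivatives are $O(\alpha)$. Set
\[
u_1:=e^{-4i\kappa\|\psi_0\|^2t}\phi,\qquad u_2:=e^{-4i\kappa\|\phi_0\|^2t}e^{2\pi iNx-4\pi^2iN^2t}\psi(x-4\pi Nt,t),\qquad\tilde u:=u_1+u_2 .
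\]
By Galilean invariance, $i\partial_t\tilde u+\partial_x^2\tilde u=2\kappa|\tilde u|^2\tilde u-F$, where
\[
F:=2\kappa\big(2(|u_1|^2-\|u_1\|^2)u_2+2(|u_2|^2-\|u_2\|^2)u_1+u_1^2\bar u_2+u_2^2\bar u_1\big).
\]
The four terms of $F$ have the form
\[
e^{iq(2\pi Nx-4\pi^2N^2t)}f(x,t)\,g(x-4\pi Nt,t),\qquad q=1,0,-1,2,
\]
with $f=O(1)$ and $g=O(\alpha)$ together with their derivatives. Here $f$ has mean zero if $q=1$, and $g$ has mean zero if $q=0$. Let $Y(t):=-i\int_0^te^{i(t-t')\partial_x^2}F(t')dt'$. In this integral, the product $\hat f(l,t')\hat g(j,t')$ carries the phase $4\pi^2(N\Xi+(l+j)^2)t'$, where
\[
\Xi:=q(q-1)N+2ql+2(q-1)j .
\]
For the terms that occur, the integer $\Xi$ is non-zero unless $|l|+|j|\ge N/2$. If $\Xi\ne0$ we integrate $e^{4\pi^2iN\Xi t'}$ by parts, and otherwise we use the rapid decay of the coefficients. This gives $\|Y(t)\|_\cA=O(\alpha/N)$. Duhamel's formula reads
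\[
u-\tilde u=Y-2i\kappa\int_0^te^{i(t-t')\partial_x^2}\big(|u|^2u-|\tilde u|^2\tilde u\big)dt',
\]
so Gronwall's inequality yields
\begin{equation}\label{wkb}
\|u-\tilde u\|_\cA=O(\alpha/N),\qquad\|u-\tilde u-Y\|_\cA=O(t\alpha/N)\qquad\text{on }[0,T].
\end{equation}
Note also that $\hat u_1(N+1,t)$ decays faster than any power of $N$.

Suppose that $\sigma'>1$. Then $\hat u_2(N+1,t)=0$. Up to rapidly decaying terms,
\[
\hat F(N+1,t)=4\kappa\alpha e^{-4\pi^2iN^2t}\big(\widehat{|\phi_0|^2}(1)+O(t)\big).
\]
At $t=(4\pi(2N+1))^{-1}$ this gives $|\hat Y(N+1,t)|\ge c_0\alpha/N$ for large $N$, with some $c_0>0$. The second estimate in \eqref{wkb} now implies \eqref{goal}.

Suppose that $\sigma'\le1$. Then $2s<\sigma'\le1$, and so $\alpha/N=o(\alpha^3)$. We have $\hat\psi_0(1)=0$ and
\[
\partial_t\big(e^{4\pi^2it}\hat\psi(1,t)\big)=-2i\kappa e^{4\pi^2it}\widehat{|\psi|^2\psi}(1,t)=-2i\kappa\alpha^3(1+O(t)).
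\]
Hence $|\hat u_2(N+1,t)|=|\hat\psi(1,t)|\ge t\alpha^3$ for a fixed small $t>0$. By the first estimate in \eqref{wkb}, $|\hat u(N+1,t)|\ge t\epsilon^3N^{-3s}/2$ for large $N$. As $\sigma'>2s$, this proves \eqref{goal}.
\end{proof}

Finally, let $\kappa=1$ and $u_0\in H^1$. Denote by $\zeta_n$ the complex Birkhoff coordinate of \cite{GK} whose differential at zero is a multiple of $u\mapsto\hat u(n)$. We label the frequencies of the normal form accordingly, so that $\zeta_n(u(t))=e^{-i\omega_n^{\rm NLS}t}\zeta_n(u_0)$.

\begin{prop}\label{Pid}
If $n\notin\cB$ and $z_n(0)\ne0$, then $\omega_n=\omega_n^{\rm NLS}$. Consequently, for $\kappa=1$ and data in $H^1$, Theorem \ref{T1} holds with the frequencies $\omega_n^{\rm NLS}$.
\end{prop}
\begin{proof}[Proof of Proposition \ref{Pid}]
By Rouch\'e's theorem, $W$ and $\sin^2\lambda$ have the same number of zeros in each component of $\C\setminus\Omega$. So the spectral gap belonging to $\zeta_n$ is $G_n:=\{\lambda\in I_n\mid W(\lambda)\ge0\}$. By \eqref{modulus} it has positive length. Consider the closed curve $O_n:=\{(\lambda,y)\in G_n\times\R\mid y^2=W(\lambda)\}$.

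We use the following facts from the construction in \cite{GK}, written in our normalization. The Dirichlet eigenvalue in $G_n$ defines a point $(\mu_n,y_n)\in O_n$, continuous in $u$, with $\cN(\mu_n)(1,i)^T=y_n(1,i)^T$. On the compact isospectral set of $u_0$, the argument of $\zeta_n$ is the sum of a continuous real valued function and the image of $(\mu_n,y_n)$ under a fixed homeomorphism $O_n\to\R/2\pi\Z$. Lastly, $\zeta_n(e^{i\vartheta}u)=e^{i\vartheta}\zeta_n(u)$, because $\|u\|^2$ is the sum of the actions.

Let $\lambda_*$ be the maximum point of $W$ on $I_n$. The estimates preceding \eqref{modulus} give $\lambda_*-\nu_n=O(\delta_n|z_n|)$ and $\mu_n-\nu_n=O(|z_n|)$. Expanding the identity $A(\mu_n)+ib(\mu_n)=y_n$ at $\nu_n$, we find
\[
iz_n\big(1+O(\e_n^{1/2})\big)=(-1)^ny_n-i(\mu_n-\lambda_*).
\]
The right side winds once around zero as $(\mu_n,y_n)$ runs through $O_n$. Hence, on the family $e^{i\vartheta}u(t)$ with $(\vartheta,t)\in\R^2$, continuous arguments satisfy $\arg z_n=\pm\arg\zeta_n$ up to a bounded function. Since also $z_n(e^{i\vartheta}u)=e^{i\vartheta}z_n(u)$, the sign is $+$. Thus $\theta_n(t)+\omega_n^{\rm NLS}t$ is bounded, and $\omega_n=\omega_n^{\rm NLS}$.
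\end{proof}

\end{document}
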